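\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\sU}{\mathscr U}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\T}{\mathsf T}
\newcommand{\dd}{\mathrm d}
\newcommand{\tB}{\widetilde B}
\DeclareMathOperator{\Fuk}{Fuk}
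\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Sinks, mirrors, and Mayer--Vietoris}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu and Shende which identifies the wrapped Fukaya category of a full rank sink-recurrent cluster $\cA$ variety with coherent sheaves on the dual $\cX$ stack.

A sink covers the variety, and likewise its mirror, by two open sets. Wrapped Floer cohomology has a Mayer--Vietoris sequence for this cover, because the Reeb flow keeps the relevant cocores inside one of the two sets. The sequence computes the endomorphisms of the positive real locus as an intersection of two rings of Laurent polynomials.
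\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fock and Goncharov attach to a seed two varieties, $\cA$ and $\cX$, and expect the $\cA$ variety of a seed to be mirror to the $\cX$ variety of the Langlands dual seed \cite{FG,GHK}. Gammage and Le proved homological mirror symmetry for truncated models, which agree with cluster varieties away from codimension two \cite{GLe}. Hu and Shende proved it for the affine varieties themselves whenever the seed has full rank and is sink-recurrent \cite{HS}. This class includes the braid varieties \cite{GLSS,GLSB}. For acyclic seeds, see also \cite{Hl}. In this article we reprove the theorem of Hu and Shende by a shorter route.

We fix notation. Let $\tB=\binom BC$ be an integer matrix with rows indexed by $M\sqcup F$ and columns by $M$, such that $B_{ij}d_j=-B_{ji}d_i$ for some positive rationals $d_i$. It has \emph{full rank} if its columns are linearly independent. We write $\cA(\tB)$ for the spectrum of its cluster algebra \cite{FZ}, with frozen variables inverted. Each seed gives a chart $(\C^*)^{M\sqcup F}\subset\cA(\tB)$, whose \emph{central torus} is $\{|z_i|=1\}$. All charts have the same positive real locus, denoted $L_+$.

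For $J\subset M$, let $B_J$ be the corresponding principal submatrix. An index $k\in M$ is a \emph{sink} if $B_{jk}\ge0$ for all $j\in M$. In that case we put $I=\{j\in M\setminus k: B_{jk}=0\}$.

\begin{definition}[\cite{GLSS}]\label{def:sr}
The \emph{sink-recurrent} matrices are generated by three rules. Zero matrices are sink-recurrent. Mutations of sink-recurrent matrices are sink-recurrent. A matrix $B$ is sink-recurrent if it has a sink $k$ for which $B_{M\setminus k}$ and $B_I$ are sink-recurrent; we then call $k$ a \emph{good sink}.
\end{definition}

The mirror is the quotient stack
\[
\cX(\tB^\vee)=[P^\vee/H],\qquad P^\vee=\cA\binom{-B^\T}{\mathrm{Id}}\times(\C^*)^F,\qquad H=(\C^*)^M .
\]
Here $P^\vee$ has mutable coordinates $\mathsf a_j$, $j\in M$, and frozen coordinates $\mathsf b_i$, $i\in M\sqcup F$. The $H$-weight of $\mathsf a_j$ is the $j$th basis vector, and that of $\mathsf b_i$ is the $i$th row of $\tB$. The invariants $q_i=\mathsf b_i\prod_j\mathsf a_j^{-\tB_{ij}}$ are coordinates on a torus chart of $\cX(\tB^\vee)$. With $[a]_+=\max(a,0)$, they mutate by
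\begin{equation}\label{eq:Xmut}
q_k'=q_k^{-1},\qquad q_i'=q_i\,q_k^{[-\tB_{ik}]_+}(1+q_k)^{\tB_{ik}}\quad(i\ne k).
\end{equation}

Suppose the central tori are exact Lagrangians. Viterbo restriction to a neighborhood of one of them is a functor from the Fukaya category to $\Perf\C[q_i^{\pm1}]$, where $q_i$ is now the monodromy around the $z_i$ circle. The tori form a \emph{Lagrangian cluster ensemble} \cite{HS} if, for any two adjacent seeds, these two functors factor as one functor to coherent sheaves on the union of the two $\cX$ charts, followed by restriction to each chart.

\begin{theorem}[Hu--Shende]\label{thm:main}
Let $\tB$ have full rank, with $B$ sink-recurrent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The variety $\cA(\tB)$ has a Weinstein structure for which $L_+$ is a strictly exact Lagrangian and every central torus is an exact Lagrangian.
\item There is an equivalence $\Fuk(\cA(\tB))\simeq\Coh(\cX(\tB^\vee))$ with $L_+\mapsto\cO$. For every seed, it identifies Viterbo restriction to the central torus with restriction to the $\cX$ chart. In particular, the central tori form a Lagrangian cluster ensemble.
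\item If $\cX(\tB^\vee)$ is a scheme, then it is smooth and affine, and it has a Weinstein structure for which $\Fuk(\cX(\tB^\vee))\simeq\Coh(\cA(\tB))$.
\end{enumerate}
\end{theorem}

The symplectic forms used in \cite{HS} are among those allowed in our proof.

The idea is as follows. Take principal coefficients first. At a sink, the exchange relation reads $xy=1+t$, so the variety $X$ is covered by $V=\{x\ne0\}$ and $U=\{t\ne0\}$. One gets $X$ from $V$ by attaching handles whose cocores lie in $\{x=0\}$, where $t=-1$. The function $\log|t|$ generates a circle action on $U$, so a symmetric Reeb flow preserves it. Thus wrapping never carries these cocores out of $U$. This gives a Mayer--Vietoris sequence
\[
\cdots\to HW^*_X(L_+)\to HW^*_V(L_+)\oplus HW^*_U(L_+)\to HW^*_{V\cap U}(L_+)\to\cdots .
\]
By induction, the last map is the \v Cech differential for the sink cover of the mirror, which is affine. So $HW^*_X(L_+)$ is the ring of functions on the mirror. All the rings involved are subrings of one Laurent polynomial ring, so there are no diagrams of categories to match. Other coefficients are reached through a single finite cover.

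The proof in \cite{HS} instead computes a partially wrapped category of $V$ by a descent theorem for spherical functors, identifies it with sheaves on a quasi-affine scheme, and matches a sectorial pushout with an affine blowup. It uses unimodular completions of the seed, and then infinite covers and categorical Pontrjagin duality. Of all this, we keep only the blowup formula for the surface $\{xy=1+t\}$, which is due to \cite{GLe}. In \cite{HSice}, Hu and Shende extend their theorem to the larger class of sub-peelable seeds. They do so by generalizing their argument and adding a freezing theorem, which rests on work of Ganatra and Pomerleano on symplectic cohomology. We do not recover that extension.

Several ideas below are borrowed. From \cite{HS} we take the sink cover, the formulas for the Liouville forms and the Lyapunov function in Sections~\ref{sec:node} and~\ref{sec:glue}, and the use of a cover that splits off a torus (which goes back to \cite{Sh}). We prove what we need about them. Working with principal coefficients throughout, and reducing mutation to rank one, are also features of \cite{HSice}. Pascaleff \cite{Pa} obtains fiber products of Fukaya categories from the absence of Reeb chords between two families of cocores. Theorem~\ref{thm:descent} is in that spirit, but needs only one family; this matters because we have no handle presentation of $X$ relative to $U$. Mayer--Vietoris sequences for Poisson commuting subsets originate with Varolgunes \cite{Va,AGV}. The wall-crossing formula is known \cite{PT}; we derive the form we need, with its signs, from a symmetry and the pentagon relation.

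\medskip
\noindent{\bf AI Statement.} This article was written by Claude, an AI model. It has not been refereed or formally verified.

\section{Viterbo descent}

Liouville manifolds $(X,\lambda)$ are complete and of finite type. We write $Z$ for the Liouville field, $Z^\tau$ for its flow, and $\fc_X$ for the core. A Lagrangian is \emph{conic} if it is properly embedded and $\lambda$ vanishes on it. As in \cite{HS}, Weinstein structures may be Morse--Bott. That is, we ask for an exhausting Morse--Bott function $\Psi$ with compact critical set such that
\begin{equation}\label{eq:lyap}
Z\Psi\ge\delta\,(|Z|^2+|\dd\Psi|^2)
\end{equation}
for some metric and some positive function $\delta$. A compactly supported deformation makes $\Psi$ Morse and the cocores properly embedded \cite{CE,St}.

We write $\Fuk(X)$ for the perfect modules over the wrapped Fukaya category \cite{GPS1,GPS2}, with coefficients in $\C$. Generation and quotients are understood up to direct summands. Adding to $\lambda$ the differential of a compactly supported function does not change $\Fuk(X)$.

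\begin{theorem}\label{thm:descent}
Let $U_0\subset X$ be a Liouville subdomain with completion $U$, where $X$ and $U$ are Weinstein up to deformation. Let $Q\subset\partial U_0$ be compact, invariant under the Reeb flow, and disjoint from $\fc_X$. Let $\cD$ be a collection of conic Lagrangians of $X$ contained in
\[
\widehat Q=\fc_U\cup\bigcup_{\tau\in\R}Z^\tau(Q).
\]
Then Viterbo restriction to $U$ is an isomorphism on $\Hom(D,E)$ and on $\Hom(E,D)$, for all $D\in\cD$ and $E\in\Fuk(X)$. Consequently, the square
\[
\begin{tikzcd}
\Fuk(X)\arrow[r]\arrow[d]&\Fuk(X)/\cD\arrow[d]\\
\Fuk(U)\arrow[r]&\Fuk(U)/\cD
\end{tikzcd}
\]
induces homotopy Cartesian squares of morphism complexes.
\end{theorem}

\subsection{Recollections}

We use the following general facts.

\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=*]
\item\label{R1} \emph{Restriction.} For $U_0\subset X$ as above, Viterbo restriction is the composite \cite[\S11.1]{GPS2}
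\begin{equation}\label{eq:vit}
\Fuk(X)\xrightarrow{\ \sim\ }\Fuk(X\times\C,\ff_X)\longrightarrow\Fuk(X\times\C,\ff_U)\xleftarrow{\ \sim\ }\Fuk(U).
\end{equation}
The stops are $\ff_X=\fc_X\times\{\pm\infty\}$ and $\ff_U=(\fc_X\times\{-\infty\})\cup(\fc_U\times\{+\infty\})$. The first arrow is $L\mapsto L\times i\R$, and the second shrinks the stop. Restriction is invariant under deformation, and functorial for nested subdomains \cite[\S2]{HSinv}.

Call an open embedding $j:X'\to X$ of Weinstein manifolds \emph{exact} if $j^*\lambda-\lambda'=\dd\varphi$, with no condition at infinity. Cutting off $\varphi$ makes any Liouville domain of $X'$ into a subdomain of $X$. Two domains lie in a third, and two cutoffs are joined by a segment. So we get a well defined functor $j^*$, compatible with composition. If $j$ is a diffeomorphism, $j^*$ is therefore an equivalence, as observed in \cite{HSinv}. Thus we may replace a Weinstein form by any other that differs from it by an exact form.

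If $L$ and $j^{-1}(L)$ are conic and $\varphi$ vanishes on $j^{-1}(L)$, then $j^*L=j^{-1}(L)$. On morphisms between such objects, $j^*$ is the transfer map of \cite{AS}; see \cite[\S2.6]{Sy}. Transfer maps preserve homotopy classes of chords.

\item\label{R2} \emph{Cocores.} The cocores of a Weinstein manifold generate its Fukaya category \cite{CDGG,GPS2}. If a subdomain and the complementary cobordism are both Weinstein, then restriction is the quotient by the cocores of the cobordism \cite[Proposition~11.2]{GPS2}.

\item\label{R3} \emph{Products.} For Weinstein manifolds, $\Fuk(X\times X')\simeq\Fuk(X)\otimes\Fuk(X')$, with $L\times L'$ corresponding to $L\otimes L'$ \cite{GPS2}. This is compatible with inclusions of sectors, hence with restriction.

\item\label{R4} \emph{Tori.} For a lattice $N$, a cotangent fiber generates $\Fuk(T^*(N\otimes S^1))$, and its endomorphism algebra is $\C[N]$ in degree zero \cite{Ab}. We write $q^n$ for the generator given by chords of class $n$, normalized by the Lie group spin structure. This identification is compatible with products, isogenies and linear isomorphisms.

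\item\label{R5} \emph{Wrapping.} In the presence of a stop, $HW^*(L,E)$ is the colimit of $HF^*(L_\tau,E)$ along any cofinal positive isotopy $L_\tau$, $\tau\ge0$. The isotopy is cofinal if $\partial_\infty L_\tau$ follows, for all $\tau\geq 0$, the Reeb flow of some contact form on the complement of the stop \cite[Lemma~3.29]{GPS1}, \cite[Lemma~2.2]{GPS2}. The same holds for negative isotopies of the second argument.
\end{enumerate}

\begin{lemma}\label{lem:cover}
Let $\widetilde X\to X$ be a finite Galois cover of Weinstein manifolds, and let $L\subset X$ be a simply connected conic Lagrangian with lifts $L_a$. Then $HW^*(L_a,L_b)$ is the summand of $HW^*(L,L)$ given by the chords that lift to paths from $L_a$ to $L_b$, compatibly with composition and transfer maps. Moreover, $L$ generates $\Fuk(X)$ if and only if the $L_a$ generate $\Fuk(\widetilde X)$.
\end{lemma}

\begin{proof}
The first claim holds because chords and holomorphic disks lift. The cocores of $\widetilde X$ are the lifts of those of $X$. A cocore $D$ is generated by $L$ exactly when the composition
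\[
\hom(L,D)\otimes_{\hom(L,L)}\hom(D,L)\longrightarrow\hom(D,D)
\]
hits the unit in cohomology, the tensor product being derived. This map is graded by the deck group. Its neutral summand is the corresponding map for a lift of $D$ and the collection $\{L_a\}$. Now apply \ref{R2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:descent}}

A Liouville domain determines a continuous \emph{radial function} $r$ on its completion: $r=0$ on the core, $r=1$ on the boundary, and $Zr=r$. Off the core, the Hamiltonian flow of $r$ is the Reeb flow. Fix a smoothing $g$ of the maximum, that is, a smooth positive function on $[0,\infty)^2\setminus\{0\}$, homogeneous of degree one, with
\begin{equation}\label{eq:g}
g(r_1,r_2)=r_1\ \text{ if } r_1\ge2r_2,\qquad g(r_1,r_2)=r_2\ \text{ if } r_2\ge2r_1.
\end{equation}

Identify $U$ with the open subset $\bigcup_\tau Z^\tau(U_0)$ of $X$, and let $r$ be the radial function of $U_0$. As $Q$ is compact and misses $\fc_X$, the set $\widehat Q$ is closed in $X$, and $\widehat Q\cap\fc_X=\fc_U$. Put
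\[
W=(\widehat Q\times\C)\setminus(\fc_U\times\R).
\]
Then $\partial_\infty W$ is closed in the complement of $\ff_U$, and disjoint from $\ff_X$.

Let $\zeta$ be the coordinate on $\C$. The function $g(r,(\im\zeta)^2)$ is smooth, positive and linear on $(U\times\C)\setminus(\fc_U\times\R)$. Its flow conserves $r$ and $\im\zeta$. It translates the real part of $\zeta$ at constant speed. It moves the point of $U$ along the Reeb flow at constant speed if $r>0$, and fixes it if $r=0$. So the flow is complete and preserves $W$.

This function defines a contact form near $\partial_\infty W$, which we extend to the complement of $\ff_U$. For $D\in\cD$, the Legendrian $\partial_\infty(D\times i\R)$ lies in $\partial_\infty W$. Hence it stays there under the Reeb flow, for all positive and negative times. By \ref{R5}, the resulting wrappings are cofinal for both $\ff_U$ and $\ff_X$. So the middle arrow of \eqref{eq:vit} is an isomorphism on morphisms from and to $D\times i\R$. This is the first claim.

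The map from $\hom(E,E')$ to the morphism complex in the quotient by $\cD$ has fiber $\hom(-,E')\otimes_\cD\hom(E,-)$ \cite{Dr}. By the first claim, restriction is a quasi-isomorphism on this fiber. \qed

\section{Cluster algebra}

\subsection{Lattice data}

We use the lattice formalism of \cite{FG,GHK}. A \emph{datum} $\bs=(N,e_i,c_i)_{i\in M}$ consists of a lattice $N$, linearly independent $e_i\in N$, and linearly independent $c_i\in N^*$, such that $B_{ij}=c_j(e_i)$ is skew-symmetrizable. Its torus $T_\bs=N\otimes\C^*$ has characters $z^a$, $a\in N^*$, and we put $t_i=z^{c_i}$. The mutation $\bs'$ at $k$ has the same lattice, and
\[
e_k'=-e_k,\quad c_k'=-c_k,\qquad e_i'=e_i+[-B_{ik}]_+e_k,\quad c_i'=c_i+[B_{ki}]_+c_k\quad(i\ne k).
\]
The two tori are identified birationally by
\begin{equation}\label{eq:mut}
(z')^a=z^a(1+t_k)^{-a(e_k)}.
\end{equation}
Let $\sU(\bs)\subset\C[N^*]$ be the ring of functions which are Laurent polynomials after every sequence of mutations, and put $Y(\bs)=\Spec\sU(\bs)$.

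A full rank matrix $\tB$ gives a datum with $N=\Z^{M\sqcup F}$, in which the $e_i$ are standard basis vectors and the $c_j$ are the columns. Then \eqref{eq:mut} is the exchange relation, and $\sU(\bs)$ is the upper cluster algebra. The data arising this way are those in which the $e_i$ are part of a basis; we call them \emph{primitive}.

The following properties are immediate from \eqref{eq:mut}.
\begin{itemize}
\item A lattice is a datum with $M=\emptyset$, and $Y(\bs_1\oplus\bs_2)=Y(\bs_1)\times Y(\bs_2)$.
\item The \emph{frozen monomials}, those $z^a$ with $a(e_i)=0$ for all $i$, are units on $Y(\bs)$.
\item The group $\bigcap_i\ker t_i\subset T_\bs$ acts on $Y(\bs)$, by translations in every chart. We write $G=G(\bs)$ for its maximal compact torus, which has Lie algebra $\bigcap_i\ker c_i\subset N_\R$.
\item Let $N_1\subset N$ have finite index and contain the $e_i$, and let $\bs_1$ be the induced datum. Then
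\begin{equation}\label{eq:index}
\sU(\bs)=\sU(\bs_1)\cap\C[N^*],\qquad\text{so}\qquad Y(\bs)=Y(\bs_1)/(N/N_1).
\end{equation}
\end{itemize}

The \emph{dual} datum is $\bs^\vee=(N^*,-c_i,e_i)$. Duality commutes with mutation, and $\bs^{\vee\vee}\cong\bs$. The dual matrix $-B^\T$ has the same signs as $B$. So it is sink-recurrent if $B$ is, with the same good sinks. Writing $q^n$, $n\in N$, for the characters of $T_{\bs^\vee}$, the mutation rule becomes
\begin{equation}\label{eq:dualmut}
(q')^n=q^n(1+q^{e_k})^{c_k(n)}.
\end{equation}

\subsection{Freezing and sink covers}

For $J\subset M$, let $\bs_J=(N,e_j,c_j)_{j\in J}$. This freezes the indices outside $J$, and commutes with duality.

Let $\bs$ be primitive, with cluster variables $z_i$, and let $B$ be sink-recurrent. Then $B$ is locally acyclic \cite[Proposition~5.5]{GLSS}, \cite[Proposition~3.7]{GLSB}. By Muller's results \cite[Lemma~3.4 and Sections~4, 7]{Mu}, it follows that:
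\begin{itemize}
\item $\sU(\bs)$ equals the cluster algebra, and $Y(\bs)$ is a smooth affine variety;
\item if $B_J$ is also sink-recurrent, then $Y(\bs_J)$ is the open subset of $Y(\bs)$ where the $z_i$, $i\in M\setminus J$, are nonzero.
\end{itemize}

\begin{lemma}\label{lem:sink}
Let $\bs$ be primitive, let $k$ be a good sink, and put $x=z_k$ and $t=t_k$. Then $Y(\bs)$ is covered by $Y(\bs_{M\setminus k})=\{x\ne0\}$ and $Y(\bs_{I\cup k})=\{t\ne0\}$, which intersect in $Y(\bs_I)$. In particular, there is an exact sequence
\[
0\to\sU(\bs)\to\sU(\bs_{M\setminus k})\oplus\sU(\bs_{I\cup k})\to\sU(\bs_I)\to0 .
\]
\end{lemma}

\begin{proof}
The matrix $B_{I\cup k}$ is sink-recurrent, since $k$ is a good sink for it. Up to a frozen monomial, $t$ is $\prod_jz_j^{B_{jk}}$, and $y=(1+t)/x$ is the mutated cluster variable. So $t$ and $y$ are regular, the open sets are as stated, and $xy=1+t$ shows that they cover. The sequence is the \v Cech complex of this cover of an affine variety.
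\end{proof}

\subsection{Principal data}\label{sec:principal}

A datum is \emph{principal} if $N$ has a basis $(e_i,f_i)_{i\in M}$ with $c_i(f_j)=\delta_{ij}$. It is then determined by $B$. Mutations of a principal datum are principal, with the same span of the $f_i$. We equip it with the nondegenerate skew form $K$ given by
\begin{equation}\label{eq:Kprin}
K(\,\cdot\,,e_i)=d_ic_i,\qquad K(f_i,f_j)=0 .
\end{equation}

For $J\subset M$, the lattice $N$ is the $K$-orthogonal direct sum of
\[
N_J=\langle e_j,f_j\rangle_{j\in J}\qquad\text{and}\qquad N_J^\perp=\Bigl\langle f_i,\ e_i-\sum_{j\in J}B_{ij}f_j\Bigr\rangle_{i\notin J}.
\]
So $\bs_J$ is the direct sum of the principal datum of $B_J$ and a lattice. The principal datum of rank one gives the surface
\[
\cN=\{(x,y,t)\in\C^2\times\C^*:\ xy=1+t\}.
\]
If $k$ is a good sink, then $N_{\{k\}}$ and $N_I$ are orthogonal, and the sink cover takes the form
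\begin{equation}\label{eq:cover}
\begin{aligned}
X&=Y(\bs), & V&=Y(\bs_{M\setminus k}),\\
U&=Y(\bs_{I\cup k})=\cN\times\Sigma,\qquad & O&=Y(\bs_I)=(\C^*)^2_{x,t}\times\Sigma .
\end{aligned}
\end{equation}
Here $\Sigma$ is the product of a torus and the principal variety of $B_I$, and $x$ is the character dual to $e_k$ in the basis $(e_i,f_i)$.

\subsection{The mirror stack}\label{sec:stack}

Let $\bs$ be the datum of $\tB$. Define $\hat\bs=(\hat N,e_i,\hat c_i)$ by
\[
\hat N=N\oplus\langle f_j\rangle_{j\in M},\qquad \hat c_i|_N=c_i,\qquad \hat c_i(f_j)=\delta_{ij}.
\]
The vectors $e_i-\sum_j\tB_{ij}f_j$, $i\in M\sqcup F$, are killed by every $\hat c_j$. Those with $i\in F$ span a complement to $\langle e_j,f_j\rangle_{j\in M}$. So $\hat\bs$ is the sum of a principal datum and a lattice. Put
\[
\mathsf a_j=q^{-f_j},\qquad \mathsf b_i=q^{e_i-\sum_j\tB_{ij}f_j},\qquad\text{so that}\qquad q^{e_i}=\mathsf b_i\prod_j\mathsf a_j^{-\tB_{ij}}=q_i .
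\]
These coordinates show that $\hat\bs^\vee$ is the sum of the principal datum of $-B^\T$ and a lattice. Hence, for $B$ sink-recurrent,
\[
P^\vee=\Spec R,\qquad R=\sU(\hat\bs^\vee)\subset\C[\hat N].
\]
The action of $H$ is the grading of $R$ by $\hat N/N$, with basis $-f_j$. The charts of $\cX(\tB^\vee)$ are the quotients $[\Spec\C[\hat N]/H]=\Spec\C[N]$ of the charts of $P^\vee$, and \eqref{eq:dualmut} gives \eqref{eq:Xmut}.

\section{Liouville geometry}

Let $\bs$ be a datum for which $Y(\bs)$ is smooth and contains the seed tori as open subsets. A nondegenerate bilinear form $K$ on $N_\R$, not necessarily skew, is \emph{compatible} if
\[
K(n,e_i)=d_ic_i(n)=-K(e_i,n)\qquad(i\in M,\ n\in N_\R).
\]
This condition is preserved by mutation. One example is \eqref{eq:Kprin}. For any datum, write the $c_j$ as the columns of $\binom BC$ in a basis of $N_\Q$ extending the $e_i$, and put $\Delta=\operatorname{diag}(d_i)$. Then
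\[
K=\begin{pmatrix}B\Delta&-\Delta C^\T\\ C\Delta&\mathrm{Id}\end{pmatrix}
\]
is compatible. Indeed, if $Kn=0$, then $n^\T Kn=0$ kills the last block of $n$, and the independence of the $c_j$ kills the first. This is the form used in \cite{HS} for general full rank seeds.

Write a point of $T_\bs$ as $\exp(\bu+i\boldsymbol\theta)$, and put
\[
\lambda_\bs=K(\bu,\dd\boldsymbol\theta).
\]
This identifies $T_\bs$ with $T^*(N\otimes S^1)$. The zero section is the central torus, and $L_+$ is a fiber.

\begin{definition}
A Weinstein structure $(\lambda,\Psi)$ on $Y(\bs)$ is \emph{adapted} to $K$ if $\lambda-\lambda_\bs$ is exact on $T_\bs$, the Lagrangian $L_+$ is conic, and $\lambda$ and $\Psi$ are $G$-invariant.
\end{definition}

Tori have adapted structures, and products of adapted structures are adapted.

\begin{lemma}\label{lem:adapted}
An adapted structure remains adapted after mutation; in particular, all central tori are exact Lagrangians. Inclusions $Y(\bs_J)\subset Y(\bs)$ are exact for any structures adapted to the same $K$. Finally, $\lambda(\nu)=K(\bu,\nu)$ for $\nu$ in the Lie algebra of $G$.
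\end{lemma}

\begin{proof}
By \eqref{eq:mut}, with $t=t_k$,
\[
\lambda_{\bs'}-\lambda_\bs=d_k\bigl(\log|1+t|\,\dd\arg t-\log|t|\,\dd\arg(1+t)\bigr).
\]
This is pulled back from a closed form on $\C\setminus\{0,-1\}$. Its integrals over small circles around $0$ and $-1$ tend to zero with the radius, so it is exact. A closed form on a smooth variety is exact if it is exact on a dense Zariski open subset. This gives the first two claims. For the last, note that a primitive of an exact form invariant under a compact group is itself invariant. So $\lambda(\nu)=\lambda_\bs(\nu)$.
\end{proof}

The main result of this section is the following.

\begin{proposition}\label{prop:MV}
Let $\bs$ be principal with a good sink $k$, and use the notation \eqref{eq:cover}. Suppose $V$ and $\Sigma$ have adapted structures. Then so do $O$, $U$ and $X$. In the square of restrictions
\[
\begin{tikzcd}
\Fuk(X)\arrow[r]\arrow[d]&\Fuk(V)\arrow[d]\\
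\Fuk(U)\arrow[r]&\Fuk(O)
\end{tikzcd}
\]
the horizontal arrows are quotients, the left arrow identifies their kernels, and the morphism complexes form homotopy Cartesian squares.
\end{proposition}

We rescale $K$ so that $d_k=1$.

\subsection{A local model}\label{sec:node}

On the chart $T=\{x\ne0\}$ of $\cN$, put $x=e^{u+i\theta}$ and $t=e^{v+i\eta}$. The torus form is $\lambda_T=v\,\dd\theta-u\,\dd\eta$. Choose smooth functions $h(u)$ and $\beta(\eta)$, the latter periodic, with
\[
\begin{gathered}
h=0\ \ (u\ge-1),\qquad h=u+2\ \ (u\le-3),\qquad u<h\le0\ \ (u<0),\\
\beta(0)=0,\qquad \beta=\eta-\pi\ \text{ near }\pi,\qquad\beta'\le1 .
\end{gathered}
\]
Put $\lambda_\cN=\lambda_T+\dd(h\beta)$. Its Liouville field on $T$ is
\begin{equation}\label{eq:nodeflow}
\dot u=u-h\beta',\qquad\dot v=v,\qquad\dot\theta=0,\qquad\dot\eta=h'\beta .
\end{equation}
Near $\{x=0\}$ we have holomorphic coordinates $x$ and $\xi=\log(-t)/x$, where $x\xi=v+i(\eta-\pi)$. In these coordinates,
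\begin{equation}\label{eq:saddle}
\lambda_\cN=\im(\xi\,\dd x)+2\,\dd\im(x\xi),\qquad\dot x=-2x,\qquad\dot\xi=3\xi .
\end{equation}
So $\lambda_\cN$ extends to $\cN$, with symplectic differential and complete Liouville field. It vanishes on $L_+$, which is closed in $\cN$. It is invariant under the circle $G$, which rotates $\theta$ and has Hamiltonian $\pm v$.

\begin{lemma}\label{lem:handle}
Let $X$ be a manifold with a function $x:X\to\C$, identified near $\{x=0\}$ with a neighborhood of $\{x=0\}$ in $\cN\times\Sigma$. Let $\lambda_\Sigma$ and $\lambda_V$ be Weinstein forms on $\Sigma$ and $V=\{x\ne0\}$, with $Z_Vu=u$ for $u=\log|x|$. Let $\lambda$ be a one-form on $X$ with symplectic differential and complete Liouville field, such that
\[
\lambda=\lambda_V\text{ on }\{u\ge-1\},\qquad\lambda=\lambda_\cN+\lambda_\Sigma\text{ near }\{x=0\},\qquad Zu\le u-h\text{ on }\{u<0\}.
\]
Then $\lambda$ is Weinstein, with $\Psi$ invariant under any compact group preserving the data. Moreover, $X$ is obtained from a Liouville domain of $V$ by a Weinstein cobordism with critical set $\{x=y=0\}\times\Crit\Psi_\Sigma$.
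\end{lemma}

\begin{proof}
We first show finite type. A backward orbit in $V$ reaches $\{u\ge-1\}$, stays there, and approaches $\fc_V$. A backward orbit in $\{x=0\}$ approaches $\{x=y=0\}\times\fc_\Sigma$. So there is a compact set $A$ whose interior meets every backward orbit. By compactness, there is a $\tau_0$ such that each point of $A$ returns to $A$ at a backward time in $[1,\tau_0]$. Hence $A'=\bigcup_{0\le\tau\le\tau_0}Z^{-\tau}(A)$ is compact, backward invariant, and absorbs every compact set. So compact sets converge under the backward flow to $\fc=\bigcap_{\tau\ge0}Z^{-\tau}(A')$. It follows that $\R$ acts freely and properly on $X\setminus\fc$, with compact quotient. A smooth section of the quotient map bounds a Liouville domain $X_0$ whose completion is $X$.

The zeros of $Z$ are the old zeros of $Z_V$, which lie in $\{u=0\}$, and the new zeros $\{x=y=0\}\times\Crit\Psi_\Sigma$. Choose a function $\psi$ on $X$ equal to $\Psi_V$ on $\{u\ge-1\}$ and to $|\xi|^2-|x|^2+\Psi_\Sigma$ near $\{x=0\}$. On $X_0$, it satisfies \eqref{eq:lyap} outside some band $\{u_0\le u\le-1\}$. Let $b(u)$ be nonincreasing, with $b'<0$ on $[u_0,-1]$ and $b'=0$ outside $[u_0-1,-\frac12]$. Then $Zb\ge0$ everywhere, and $Zb>0$ on the band. So for large $\kappa$, the function $\Psi=\psi+\kappa b$ satisfies \eqref{eq:lyap} on $X_0$. In a collar of $\partial X_0$, interpolate between it and a rapidly increasing function of the radial coordinate, to make it exhausting. All these choices can be made invariant.

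For large $\kappa$, the new critical values exceed the old ones. A sublevel set in between has core $\fc_V$. The backward flow carries it into $\{u>-1\}$, where it is a Liouville domain of $V$.
\end{proof}

By \eqref{eq:nodeflow}, the lemma applies to $O\subset U$ with the forms $\lambda_O=\lambda_T+\lambda_\Sigma$ and $\lambda_U=\lambda_\cN+\lambda_\Sigma$. So these are adapted structures. Taking $\Sigma$ to be a point, we see that $\lambda_\cN$ is adapted, and that $\cN$ is $T$ with one handle attached. The handle has core $\{y=0,\ |x|<1\}$ and cocore $\{x=0\}$.

\subsection{Gluing Liouville forms}\label{sec:glue}

We construct the adapted structure on $X$. By Lemma~\ref{lem:adapted}, $\lambda_O-\lambda_V=\dd\varphi$ on $O$, and we normalize $\varphi|_{L_+}=0$. The cocharacter $f_k$ defines a circle in $G(\bs_{M\setminus k})$, whose generator on $O$ is $\partial_\eta$. By the same lemma, $\lambda_V(\partial_\eta)=-u=\lambda_O(\partial_\eta)$. So $\partial_\eta\varphi=0$. Also, the contraction of the symplectic form with $\partial_\eta$ is $\dd u$. Hence any primitive $\lambda$ on $V$ satisfies $Zu=-\lambda(\partial_\eta)$; in particular, $Z_Vu=u$.

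Take $\Psi_\Sigma\ge0$. Let $\chi:O\to[0,1]$ be a function of $u+v^2+\Psi_\Sigma$, equal to $1$ below $-3$ and to $0$ above $-2$. Then $\chi=1$ near $\{x=0\}$ and $\chi=0$ on $\{u\ge-1\}$. The support of $\chi$ meets each set $\{u\ge u_0\}$ in a compact subset of $O$. Put
\[
\lambda=\lambda_V+\dd\bigl(\chi\cdot(\varphi+h\beta)\bigr).
\]
This equals $\lambda_U$ near $\{x=0\}$, so it is defined on all of $X$, and $\dd\lambda$ is symplectic. Since $\partial_\eta\chi=0$, $h\le0$ and $\chi\beta'\le1$, we get
\begin{equation}\label{eq:mono}
Zu=u-\chi h\beta'\le u-h .
\end{equation}

The field $Z$ is complete. On $\{x=0\}$, this is clear from \eqref{eq:saddle}. On $V$, the function $u$ stays bounded in finite time, because $|Zu|$ grows at most linearly in $|u|$. In any region where $u$ is bounded, $Z$ agrees with the complete field $Z_V$ outside a compact set.

So $\lambda$ is Weinstein, by Lemma~\ref{lem:handle}. It differs from $\lambda_V$ on $V$ by an exact form. The locus $L_+$ is closed in both $V$ and $U$, and $\varphi+h\beta$ vanishes on it, so it is conic. The group $G(\bs)$ preserves the structures on $V$ and $\Sigma$ and the functions $u,v,\eta$, hence also $\varphi$ and $\chi$. Thus the structure is adapted.

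\subsection{Descent for the sink cover}

We prove the remaining claims of Proposition~\ref{prop:MV}. By \ref{R1}, they are unaffected by exact changes of the Weinstein forms. So we may perturb $\lambda_\Sigma$ to be Morse with properly embedded cocores, and construct $\lambda$ from it as above, giving up $G$-invariance and the condition on $L_+$. Let $\cD$ consist of the products of the cocore $\{x=0\}\subset\cN$ with the cocores of $\Sigma$. By Lemma~\ref{lem:handle} and \ref{R2},
\[
\Fuk(V)=\Fuk(X)/\cD,\qquad\Fuk(O)=\Fuk(U)/\cD .
\]
It therefore suffices to verify the hypotheses of Theorem~\ref{thm:descent}.

Choose radial functions $r_\cN$ and $r_\Sigma$, the first invariant under rotation of $\theta$. With $g$ as in \eqref{eq:g}, the set $U_0=\{g(r_\cN,r_\Sigma)\le1\}$ is a Liouville domain of $U$. Since $\chi=1$ near $\{x=0\}$, we can increase $\chi$ on a compact subset of $O$ so that it equals $1$ near $U_0\cap O$, keeping $\chi\le1$ and $\partial_\eta\chi=0$. This changes $\lambda$ by the differential of a compactly supported function, and \eqref{eq:mono} still holds. Now $\lambda=\lambda_U$ near $U_0$, so $U_0$ is a Liouville subdomain of $X$. Put
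\[
Q=\partial U_0\cap\bigl(\{x=0\}\ \cup\ \{|t|=1,\ |x|\le1,\ r_\Sigma\le2r_\cN\}\bigr).
\]
This set is compact, and $\widehat Q$ contains $\{x=0\}$, hence every member of $\cD$. The torus $\{|x|=|t|=1\}$ lies in the core of $\cN$, where $r_\cN=0$. So $|x|<1$ on $Q$.

\emph{The set $Q$ is Reeb invariant.} The Reeb flow conserves $r_\cN$ and $r_\Sigma$. Where $r_\Sigma\ge2r_\cN$, it fixes the point of $\cN$, so it preserves the condition $x=0$. Every other point of $Q$ has $|t|=1$, $|x|<1$ and $r_\cN>0$. Its component in $\cN$ moves along the flow of $r_\cN$. This flow conserves $v=\log|t|$, by the symmetry of $r_\cN$. It cannot reach $|x|=1$, since that would put it in the core of $\cN$.

\emph{The set $Q$ misses $\fc_X$.} Let $p\in\fc_X$ have $|x|<1$. By \eqref{eq:mono}, $x\to0$ along the forward orbit of $p$. So the limit set of this orbit is a compact invariant subset of $\{x=0\}$. There $Z=Z_U$, so the limit set lies in $\fc_U$. Hence the orbit meets $U_0$ at arbitrarily large times. As $U_0$ is backward invariant, $p\in\fc_U$, and so $p\notin\partial U_0$. \qed

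\subsection{Change of coefficients}

\begin{lemma}\label{lem:K}
Let $K$ and $K'$ be compatible forms. There is a $G$-equivariant diffeomorphism $\Phi$ of $Y(\bs)$ which has the form $(\bu,\boldsymbol\theta)\mapsto(\ell\bu,\boldsymbol\theta)$ in every chart, with $\ell$ linear, and which pulls back structures adapted to $K$ to structures adapted to $K'$.
\end{lemma}

\begin{proof}
Define $\ell$ by $K(\ell n,\cdot)=K'(n,\cdot)$. Compatibility gives $\ell e_i=e_i$ and $c_i\circ\ell=c_i$. So $\ell-1$ is a map from $N_\R/\langle e_i\rangle$ to $\bigcap_i\ker c_i$. The class of $\bu$ modulo the $e_i$ is given by frozen monomials, so it is defined on all of $Y(\bs)$. Thus we may put $\Phi(p)=\exp\bigl((\ell-1)\bu(p)\bigr)\cdot p$. This has the stated form in every chart, and $\ell^{-1}$ gives its inverse.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $A=N_0\otimes\C^*$ for a lattice $N_0$. A structure on $Y(\bs)\times A$ adapted to $K\oplus K_0$ restricts to a structure on $Y(\bs)\times\{1\}$ adapted to $K$.
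\end{lemma}

\begin{proof}
Put $Y=Y(\bs)$, and let $A_c=\{\bu_0=0\}$ be the compact torus of $A$. By Lemma~\ref{lem:adapted}, $\lambda(\nu)=K_0(\bu_0,\nu)$ for $\nu$ tangent to $A_c$. This says that $Z\bu_0=\bu_0$. So $Z$ is tangent to $Y\times A_c$ and has all its zeros there. It projects to the Liouville field of $\lambda|_Y$, which is therefore complete. The inequality \eqref{eq:lyap} passes to $\Psi|_Y$, and shows that $\Crit\Psi=\Crit(\Psi|_Y)\times A_c$.

At a critical point, the quadratic part of \eqref{eq:lyap} gives
\[
\Hess\Psi(w,DZ(w))\ge\delta\,|\Hess\Psi(w,\cdot)|^2 .
\]
If $w\in TY$ is in the kernel of $\Hess(\Psi|_Y)$, the left side vanishes, because $DZ(w)$ is tangent to $Y\times A_c$. So $w$ is tangent to $\Crit\Psi$, and $\Psi|_Y$ is Morse--Bott. The other conditions plainly restrict.
\end{proof}

\section{Mirror symmetry}

For a principal datum and its freezings, $\dd\lambda$ is the imaginary part of a holomorphic symplectic form. This reduces the structure group to a compact symplectic group, and so provides grading data. These data are $G$-invariant, and translation invariant on every chart. On a torus factor we always take the translation invariant grading data. We carry these choices along the diffeomorphisms, covers and restrictions below. The background class is zero.

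Given an adapted structure on $Y(\bs)$, write $HW^*(L_+)$ for the endomorphisms of $L_+$. By \ref{R1} and \ref{R4}, restriction to $T_\bs$ gives a ring homomorphism
\[
\res_\bs:HW^*(L_+)\longrightarrow\C[N].
\]
Call $\bs$ \emph{reflective} if $Y(\bs)$ has an adapted structure, $L_+$ generates $\Fuk(Y(\bs))$, and $\res_\bs$ is an isomorphism onto $\sU(\bs^\vee)$. The last two conditions do not depend on the adapted structure, by \ref{R1}. By Lemma~\ref{lem:K}, the property does not depend on $K$. Lattices are reflective by \ref{R4}, and direct sums of reflective data are reflective by \ref{R3}.

\subsection{Model case}

Let $\bs$ be principal of rank one, with $N=\langle e,f\rangle$ and $Y(\bs)=\cN$. Its two charts are $T=\{x\ne0\}$, with coordinates $(x,t)$, and $T'=\{y\ne0\}$, with coordinates $(1/y,t)$.

\begin{proposition}\label{prop:node}
This datum is reflective. There is a constant $\epsilon\in\C^*$ such that $\res_{T'}$ is obtained from $\res_T$ by the change of variables
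\[
(q')^e=q^e,\qquad(q')^f=\epsilon\,q^f(1+q^e).
\]
\end{proposition}

\begin{proof}
We start from the simplest case of \cite{GLe}, which we recall. By Section~\ref{sec:node}, $\cN$ is obtained from $T$ by attaching a handle along the Legendrian circle $\Lambda=\{v=0,\ \eta=\pi,\ u=-\infty\}$. The pair $(T,\Lambda)$ is the product of $T^*S^1_\theta$ with $T^*S^1_\eta$ stopped at one point. So $\Fuk(T,\Lambda)=\Perf\C[\check x,\check t^{\pm1}]$, with $L_+$ the structure sheaf. Here $\check t$ is a chord of class $e$, and $\check x$ is the shortest chord at the unstopped end $u=+\infty$, of class $-f$. By sectorial descent \cite[Theorem~1.35]{GPS2}, $\Fuk(\cN)$ is the pushout of
\[
\Perf\C[\check x,\check t^{\pm1}]\longleftarrow\Perf\C[\check t^{\pm1}]\longrightarrow\Perf\C ,
\]
where the arrows are pushforward from $\check x=0$ and restriction to a point $\check t=\check t_0$. By \cite[Theorem~4.13]{GLe}, this pushout is $\Perf S$ for
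\[
S=\C[\check x,\check y,\check t^{\pm1}]/(\check x\check y=\check t-\check t_0),
\]
and the functor from $\Perf\C[\check x,\check t^{\pm1}]$ is extension of scalars. So $L_+$ generates, and $HW^*(L_+)=S$. The cocore is the image of the linking disk of $\Lambda$, namely $S/\check x$.

By \ref{R2}, $\res_T$ identifies $S[\check x^{-1}]$ with $\C[N]$. It preserves the grading by the winding number of $t$, in which $\check x,\check t,\check y$ have degrees $-1,0,1$. The units of $\C[N]$ are monomials. So, after renaming the generators, $\res_T$ identifies $S$ with the subring generated by
\[
\check t^{\pm1}=q^{\pm e},\qquad\check x=q^{-f},\qquad\check y=q^f(1+\gamma q^e),
\]
for some $\gamma\in\C^*$.

To find $\gamma$ and $\res_{T'}$, we use the automorphism
\[
\sigma(x,y,t)=(y/t,\ x,\ 1/t)
\]
of $\cN$. It maps $T$ to $T'$ by inversion of both coordinates. So it preserves $L_+$, and it is an exact symplectomorphism by Lemma~\ref{lem:adapted}. By \ref{R1}, it induces an automorphism $\sigma_*$ of $S$, which reverses the grading. Its square is $(x,t)\mapsto(xt,t)$, which preserves $T$ and acts on $N$ by $e\mapsto e$, $f\mapsto e+f$. Hence
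\begin{equation}\label{eq:square}
\sigma_*^2(\check x)=\check t^{-1}\check x .
\end{equation}

The graded pieces $S_{-1}$ and $S_1$ are free over $S_0=\C[\check t^{\pm1}]$ on $\check x$ and $\check y$. So $\sigma_*(\check x)=\epsilon\,\check t^j\check y$ for some $\epsilon\in\C^*$ and $j\in\Z$. On $S_0$, the map $\sigma_*$ preserves the ideal $S_1S_{-1}=(1+\gamma\check t)$. So it either fixes or inverts $\gamma\check t$. The relation $\check x\check y=1+\gamma\check t$ then determines $\sigma_*(\check y)$. In the first case we find $\sigma_*^2(\check x)=\check x$, contradicting \eqref{eq:square}. In the second,
\[
\sigma_*(\check y)=(\epsilon\gamma)^{-1}\check t^{-j-1}\check x,\qquad\sigma_*^2(\check x)=(\gamma\check t)^{-2j-1}\check x .
\]
Comparing with \eqref{eq:square} gives $j=0$ and $\gamma=1$. Thus the image of $\res_T$ is $\sU(\bs^\vee)$. Finally, $\res_{T'}\circ\,\sigma_*$ is $\res_T$ followed by $q^n\mapsto(q')^{-n}$. So $\res_{T'}(\check t)=(q')^e$ and $\res_{T'}(\epsilon\check y)=(q')^f$.
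\end{proof}

\subsection{Principal case}

\begin{proposition}\label{prop:sinkstep}
Let $\bs$ be principal with a good sink $k$. If the principal data of $B_{M\setminus k}$ and $B_I$ are reflective, then so is $\bs$.
\end{proposition}

\begin{proof}
By Section~\ref{sec:principal} and Proposition~\ref{prop:node}, the data of $V$, $U$ and $O$ in \eqref{eq:cover} are reflective. Write $R_V,R_U,R_O\subset\C[N]$ for the rings $\sU$ of their duals. Proposition~\ref{prop:MV} gives an adapted structure on $X$, and a long exact sequence
\[
\cdots\to HW^*_X(L_+)\to R_V\oplus R_U\to R_O\to\cdots .
\]
By functoriality of restriction, the last map is the difference of the inclusions. Lemma~\ref{lem:sink}, applied to $\bs^\vee$, says that it is surjective with kernel $\sU(\bs^\vee)$. So $\res_\bs$ is an isomorphism onto $\sU(\bs^\vee)$.

It remains to prove generation. Let $\check x=q^{-f_k}$ be the dual cluster variable at $k$, and let $E\in\Fuk(X)$ be the cone of $\check x:L_+\to L_+$. As $\check x$ is invertible in $R_V$, the object $E$ lies in the kernel of restriction to $V$. Its restriction to $U$ is $R_U/\check x$. This generates the kernel of $\Perf R_U\to\Perf R_O$, because $R_O=R_U[\check x^{-1}]$. Proposition~\ref{prop:MV} identifies the two kernels, so $E$ generates the first. Thus $L_+$ generates both the kernel and the quotient $\Fuk(V)$, hence all of $\Fuk(X)$.
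\end{proof}

\begin{proposition}\label{prop:wall}
Let $\bs$ be principal and reflective, with $B$ sink-recurrent, and let $\bs'$ be its mutation at $k$. Then $\res_{\bs'}$ is obtained from $\res_\bs$ by the change of variables \eqref{eq:dualmut}. In particular, $\bs'$ is reflective.
\end{proposition}

\begin{proof}
Both restrictions factor through $Y(\bs_{\{k\}})$, which is the product of $\cN$ with a torus. By \ref{R3} and Proposition~\ref{prop:node}, they are related by
\[
(q')^n=q^n\bigl(\epsilon(1+q^{e_k})\bigr)^{c_k(n)} .
\]

The constant $\epsilon$ is universal, so it suffices to show $\epsilon=1$ in one example. Take the principal datum of rank two with $B_{12}=1=-B_{21}$. It is reflective by Proposition~\ref{prop:sinkstep}. So each of its seeds identifies the fraction field of $HW^*(L_+)$ with $\C(N)$, and gives algebraically independent elements $w_0=q^{-e_1}$ and $w_1=q^{e_2}$ of that field. Mutating at $2$ and exchanging the labels gives back the matrix $B$, and replaces $(w_0,w_1)$ by $(w_1,w_2)$, where
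\[
w_{n+1}w_{n-1}=\epsilon(1+w_n).
\]
Five such steps return the original chart with its original cluster variables; this is the pentagon relation in type $A_2$ \cite{FZ}. Hence $w_3=w_{-2}$. But
\[
w_3=\frac{\epsilon\,(w_0+\epsilon+\epsilon w_1)}{w_0w_1},\qquad w_{-2}=\frac{\epsilon\,(w_1+\epsilon+\epsilon w_0)}{w_0w_1},
\]
so $\epsilon=1$.
\end{proof}

\begin{theorem}\label{thm:principal}
Every principal datum with sink-recurrent matrix is reflective.
\end{theorem}

\begin{proof}
We follow the three rules of Definition~\ref{def:sr}. A zero matrix gives a power of $\cN$, so Proposition~\ref{prop:node} applies. The other two rules are Propositions~\ref{prop:wall} and~\ref{prop:sinkstep}.
\end{proof}

\subsection{Full rank case}

We prove Theorem~\ref{thm:main}. Take $\bs$, $\hat\bs$ and $R$ as in Section~\ref{sec:stack}, and put $Y=Y(\bs)=\cA(\tB)$ and $\hat Y=Y(\hat\bs)$. By Theorem~\ref{thm:principal}, both $\hat\bs$ and $\hat\bs^\vee$ are reflective, for any compatible forms.

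Since $\tB$ has full rank, there is a lattice $N_0\subset\bigcap_i\ker\hat c_i$ such that $N\oplus N_0$ has finite index in $\hat N$. Put $A=N_0\otimes\C^*$ and $\Gamma=\hat N/(N\oplus N_0)$. By \eqref{eq:index}, $\hat Y$ is the quotient of $Y\times A$ by $\Gamma$. As $N$ is saturated in $\hat N$, the group $\Gamma$ acts freely on $A$. So we have a finite Galois cover
\[
p:Y\times A\longrightarrow\hat Y .
\]

\emph{Proof of (1).} Let $K$ be any compatible form for $\bs$, and let $K_0$ be any nondegenerate form on $N_0$. Choose a structure $\hat\lambda$ on $\hat Y$ adapted to $K\oplus K_0$. Its pullback by $p$ is adapted, and restricts to an adapted structure $\lambda_Y$ on $Y$ by Lemma~\ref{lem:reduce}. Now (1) follows from Lemma~\ref{lem:adapted}.

\emph{Proof of (2).} For $\alpha\in\hat N/N$, write a representative as $n+n_0\in N_\Q\oplus N_{0,\Q}$, and put
\[
L_\alpha=e^{2\pi in}L_+\subset Y,\qquad A_\alpha=e^{2\pi in_0}\exp(N_{0,\R})\subset A .
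\]
The $L_\alpha\times A_\alpha$ are the lifts of $L_+\subset\hat Y$, each listed infinitely often. They are conic both for $p^*\hat\lambda$ and for the product form $\lambda_Y+\lambda_A$, because $p^*\hat\lambda$ is invariant under the compact torus of $A$. These two forms differ by an exact form, so \ref{R1} identifies their Fukaya categories. The primitive of the difference is $\Gamma$-invariant, so it can be taken to vanish on all the lifts at once. The same holds for the primitives that arise in restricting to charts.

We compute $HW^*(L_\alpha\times A_\alpha,L_{\alpha'}\times A_{\alpha'})$ in two ways. By Lemma~\ref{lem:cover} and the reflectivity of $\hat\bs$ on one side, and by \ref{R3} on the other,
\[
\bigoplus_{\omega\in\alpha'-\alpha+N_0}R_\omega\ \cong\ HW^*_Y(L_\alpha,L_{\alpha'})\otimes\C[\alpha'-\alpha+N_0].
\]
On both sides, the index $\omega\in\hat N/N$ records the homotopy class of the projection of a chord to $A$. Taking $\omega=\alpha'-\alpha$ gives
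\begin{equation}\label{eq:graded}
HW^*_Y(L_\alpha,L_{\alpha'})\cong R_{\alpha'-\alpha}=\Hom_{\cX(\tB^\vee)}(\cO(\alpha),\cO(\alpha')),
\end{equation}
compatibly with composition. Both sides are concentrated in degree zero, so \eqref{eq:graded} identifies the full subcategories on these objects.

The line bundles $\cO(\alpha)$ generate $\Coh(\cX(\tB^\vee))$, because $P^\vee$ is smooth and affine. The $L_\alpha\times A_\alpha$ generate $\Fuk(Y\times A)=\Fuk(Y)\otimes\Perf\C[N_0]$, by Lemma~\ref{lem:cover}. Taking the fiber at a point of $\Spec\C[N_0]$ shows that the $L_\alpha$ generate $\Fuk(Y)$. So we obtain $\Fuk(Y)\simeq\Coh(\cX(\tB^\vee))$, with $L_+=L_0\mapsto\cO$.

Now let $\bs'$ be any iterated mutation of $\bs$, and $\hat\bs'$ the corresponding mutation of $\hat\bs$. Then $p^{-1}(T_{\hat\bs'})=T_{\bs'}\times A$. The same computation for this cover identifies $HW^*_{T_{\bs'}}(L_\alpha,L_{\alpha'})$ with $\C[\hat N]_{\alpha'-\alpha}$. For $\alpha=\alpha'=0$, this is the identification \ref{R4}. Under these identifications, restriction from $Y$ to $T_{\bs'}$ is given by the graded pieces of $\res_{\hat\bs'}:R\to\C[\hat N]$. By Proposition~\ref{prop:wall}, this map is restriction to the corresponding chart of $P^\vee$. A functor between categories whose morphisms lie in degree zero is determined, up to isomorphism, by its action on cohomology. So Viterbo restriction to the central torus of $\bs'$ is restriction to the $\cX$ chart of $\bs'$. Composing the equivalence with restriction to the union of two adjacent charts exhibits the Lagrangian cluster ensemble.

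\emph{Proof of (3).} Suppose $\cX(\tB^\vee)$ is a scheme. Then $H$ acts freely on $P^\vee$, and the quotient is the smooth affine variety $Y^\vee=\Spec R^H=Y(\bs^\vee)$. Put $A^\vee=N_0^*\otimes\C^*$. The dual inclusion $\hat N^*\subset N^*\oplus N_0^*$ gives, by \eqref{eq:index}, a quotient map
\[
P^\vee\longrightarrow Y^\vee\times A^\vee
\]
by the group $\Gamma^\vee=(N^*\oplus N_0^*)/\hat N^*$. This group lies in the compact torus of $H$, so it acts freely and is contained in $G(\hat\bs^\vee)$. Hence a structure on $P^\vee$ adapted to a direct sum form descends to $Y^\vee\times A^\vee$. By Lemma~\ref{lem:reduce}, it restricts to an adapted structure on $Y^\vee$. As before, \ref{R1} lets us use the product structure on $Y^\vee\times A^\vee$.

The positive locus generates $\Fuk(P^\vee)$. So it generates $\Fuk(Y^\vee\times A^\vee)$, by Lemma~\ref{lem:cover}, and then $\Fuk(Y^\vee)$, as in the proof of (2). Consider the map
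\[
\res_{\bs^\vee}\otimes1:\ HW^*_{Y^\vee}(L_+)\otimes\C[N_0^*]\longrightarrow\C[N^*]\otimes\C[N_0^*].
\]
It is graded by $\Gamma^\vee$. By Lemma~\ref{lem:cover}, its neutral piece is $\res_{\hat\bs^\vee}$. This is an isomorphism onto $\sU(\hat\bs^{\vee\vee})$, which by \eqref{eq:index} is the neutral piece of $\sU(\bs^{\vee\vee})\otimes\C[N_0^*]$. Since $\hat N^*\to N^*$ is surjective, so is $N_0^*\to\Gamma^\vee$. Thus every graded piece is a multiple of the neutral one by a monomial of $\C[N_0^*]$. It follows that $\res_{\bs^\vee}$ is an isomorphism onto $\sU(\bs^{\vee\vee})\cong\sU(\bs)$. Therefore $\Fuk(Y^\vee)\simeq\Perf\sU(\bs)=\Coh(\cA(\tB))$. \qed

\end{document}
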